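\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[square]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}\newcommand{\cc}{\mathfrak c}\newcommand{\dd}{\mathfrak d}
\newcommand{\db}{\overline\partial}\newcommand{\bs}{\backslash}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}\newcommand{\cY}{\mathcal Y}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Continuation of regularized theta lifts]{Regularized theta lifts on GSpin Shimura varieties: continuation in the space of currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

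\begin{abstract}
Garcia's regularized theta lift for $(Sp_4,O(V))$ is a $(1,1)$-form defined for $\Re(s)\gg0$, whose class modulo $im(\partial)+im(\db)$ continues meromorphically to $\C$. On compact Shimura varieties we find its exact half-plane of convergence and continue the form itself past the central point. We then show that the quotient cannot be removed from Garcia's theorem. On Shimura surfaces the current continues to $\C$ if $V$ has square discriminant and, under a mild hypothesis, only then. A change of kernel gives a lift for which no quotient is needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
The Green functions of special divisors on orthogonal Shimura varieties are regularized theta lifts from $SL_2$ \citep{Bo,Br}. They are constant terms of Poincar\'e series in a parameter $s$, which continue meromorphically to $\C$ as currents \citep{OT}. \citet{Ga} found an analogue for $Sp_4$ that produces $(1,1)$-currents of the kind occurring in regulators of higher Chow cycles. His continuation theorem holds modulo $im(\partial)+im(\db)$. This paper studies the lift before passing to that quotient.

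Let $F$ be a totally real field and $V$ a quadratic space over $F$ of signature $((n,2),(n+2,0),\dots,(n+2,0))$, with $n\ge2$. Let $X_K$ be the Shimura variety of $GSpin(V)$ at a neat level $K$. Fix a totally positive definite $T\in Sym_2(F)$ and a $K$-invariant $\varphi\in\mathcal S(V(\mathbb A_f)^2)$. Garcia's lift is
\begin{equation}\label{lift}
\Phi(T,\varphi,s)_K=\int_{A(\R)^0}\int_{N(F)\bs N(\mathbb A)}\mathcal M_T(na,s)\,\theta(na;\varphi)_K\,dn\,da .
\end{equation}
Here $N$ is the Siegel unipotent subgroup of $Sp_4$, $A$ is the diagonal torus, $\mathcal M_T$ is a product of Whittaker functions, and $\theta$ is a theta series with values in $(1,1)$-forms. We recall the unfolded form of \eqref{lift} in \eqref{unfold}, and take it as the definition when $n$ is odd.

Put $s_0=(n-1)/2$. For even $n$, \citet[Theorem 1.1]{Ga} proves that \eqref{lift} converges for $\Re(s)\gg0$ and that its class in $\mathcal D^{1,1}(X_K)/(im(\partial)+im(\db))$ continues to $\C$. The constant term at $s_0$ is the class of a current $\Psi(T,\varphi)_K$ given by integration against Green functions on special divisors.\footnote{This is the current $[\Phi(T,\varphi)_K]$ of \citep{Ga}, with the normalizing factor $2\pi i$ replaced by the factor $-\pi i$ that the Poincar\'e--Lelong formula gives in \eqref{stokes}.} Our first result concerns the form itself. Let $\theta_n=1/2$ for $n\ge3$ and $\theta_2=7/64$, and set
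\[
\mathcal U=\{s\in\C:\Re(s)>0\}\smallsetminus(0,\theta_n].
\]
This domain contains $s_0$.

\begin{theorem}\label{thm1}
\begin{enumerate}
\item For $\Re(s)>s_0$, the integral \eqref{lift} converges outside a finite union $\mathcal Z$ of special divisors and defines an integrable form on $X_K$.
\item Let $V$ be anisotropic. Then $\Phi(T,\varphi,s)_K$ continues meromorphically to $\mathcal U$, with values in integrable forms that are smooth outside $\mathcal Z$. If $\varphi\ge0$ is nonzero at some pair with moment matrix $T$, then $s_0$ is a pole. Thus the half-plane in (1) is optimal.
\item For anisotropic $V$ there is an integrable $(1,0)$-form $\eta$ such that
\[
CT_{s=s_0}[\Phi(T,\varphi,s)_K]=\Psi(T,\varphi)_K+\db[\eta]\quad\text{in }\mathcal D^{1,1}(X_K).
\]
The term $\db[\eta]$ is nonzero whenever $\Psi(T,\varphi)_K$ is nonzero.
\end{enumerate}
\end{theorem}

Anisotropy is automatic if $F\neq\mathbb Q$. One would like to replace $\mathcal U$ by $\C$, as in the case of $SL_2$. Our second result shows that this is impossible in general. Write $(T^\iota,\varphi^\iota)$ for the pair obtained from $(T,\varphi)$ by exchanging the two vectors.

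\begin{theorem}\label{thm2}
Let $n=2$ and let $V$ be anisotropic.
\begin{enumerate}
\item If $\det V$ is a square in $F$, then $[\Phi(T,\varphi,s)_K]\in\mathcal D^{1,1}(X_K)$ continues meromorphically to $\C$.
\item Suppose that $\det V$ is not a square, that $\varphi$ is real valued, and that the families $\Phi(T,\varphi,s)_K$ and $\Phi(T^\iota,\varphi^\iota,s)_K$ are different. Then $[\Phi(T,\varphi,s)_K]$ has no meromorphic continuation to $\C$. It has none to any connected open set that contains $\{\Re(s)>s_0\}$, is stable under complex conjugation and meets the line $\Re(s)=-1$.
\end{enumerate}
\end{theorem}

The hypotheses on $(T,\varphi)$ in (2) hold, for instance, if $\varphi\geq 0$ is nonzero at a pair with moment matrix $T$ and $T_{11}/T_{22}\notin F^{\times2}$ (see Section \ref{s41}). The obstructions in both theorems come from the particular kernel $\mathcal M_T$.

\begin{proposition}\label{flat}
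Let $V$ be anisotropic and $n\ge2$. Replace one Whittaker factor of $\mathcal M_T$ by the function \eqref{Mflat}. The resulting lift is an integrable form for $\Re(s)>s_0$, it continues meromorphically to $\C$ in $\mathcal D^{1,1}(X_K)$, and its constant term at $s_0$ equals $\Psi(T,\varphi)_K$.
\end{proposition}

We do not prove the analogue of Theorem \ref{thm2}(2) for $n\ge3$, nor do we locate the obstruction exactly within the strip $-1\le\Re(s)\le\theta_2$. Continuation for isotropic $V$ is not treated.

Continuing a Poincar\'e series by a resolvent and a shift in $s$ goes back to \citet{Se}. \citet{Ma} used resolvents of central elements in this way for Poincar\'e series on $Sp_4$. Here the shift must be combined with a separate continuation along each special divisor. The proof of Theorem \ref{thm2}(2) uses concentrated test vectors for trilinear forms, in the spirit of \citet{BR}. Like the work of \citet{NV} on averages of periods, it evaluates a high frequency limit by Ratner's theorem. For Anosov groups, in contrast, higher rank Poincar\'e series have been continued to the whole parameter space by \citet{GLW}.

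\subsection{Outline of the paper}
Section \ref{s2} writes the lift as a Poincar\'e series and proves its convergence. Section \ref{s3} continues a general class of such series and deduces Theorem \ref{thm1} and Proposition \ref{flat}. Section \ref{s4} treats Shimura surfaces and proves Theorem \ref{thm2}.

\subsection{Notation}
\begin{itemize}
\item $(V_1,Q)$ is the real space of signature $(n,2)$, with $(v,v)=2Q(v)$. We put $G=SO(V_1)^0$ and $\mathbb D^+=G/K_\infty$, a space of negative planes. The holomorphic and antiholomorphic tangent spaces at the base point are $\mathfrak p^\pm$.
\item For $z\in\mathbb D^+$ we put $r_v(z)=-Q(v_z)$, where $v_z$ is the projection of $v$ to $z$. Its zero set is $\mathbb D_v^+$.
\item We work on one component $X_\Gamma=\Gamma\bs\mathbb D^+$ of $X_K$ at a time, and regard $\Gamma$ as a torsion-free lattice in $G$. Subscripts on groups denote stabilizers.
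\item On a compact quotient we fix a decomposition of $L^2$ into irreducible subspaces $\pi$. A subscript $\pi$ denotes the corresponding component.
\end{itemize}

\section{The regularized theta lift}\label{s2}

\subsection{The lift as a Poincar\'e series}
We recall the formulas of \citet[\S\S3.3, 3.8]{Ga}. Rescale each vector in a rational pair with moment matrix $T$ so that it has norm one in $V_1$. The rescaled pairs lie in
\[
\Omega=\{(v,w)\in V_1^2:Q(v)=Q(w)=1,\ (v,w)=2\cos\vartheta\}
\]
for some $0<\vartheta<\pi$. The values of $\varphi$, multiplied by a positive constant, define a $\Gamma$-invariant function $\cc$ on $\Omega$. It is supported on finitely many $\Gamma$-orbits of these pairs. After integration over $N$ and over the definite places, \eqref{lift} becomes
\begin{equation}\label{unfold}
\int_0^\infty\!\!\int_0^\infty M_s(y)M_s(y')\sum_{v,w}\cc(v,w)\,\db\big(e^{-4\pi y'r_w}\partial e^{-4\pi yr_v}\big)\frac{dy}y\frac{dy'}{y'} .
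\end{equation}
Put $\alpha=(s+s_0)/2$ and $m=\sin^2\vartheta$. The function $M_s$ is $O(\min(1,y^{\Re\alpha}))$, and it is characterized by its Laplace transform $f_s(r)=\int_0^\infty M_s(y)e^{-4\pi yr}dy/y$, which is
\begin{equation}\label{fs}
f_s(r)=-\frac{\Gamma(\alpha)\Gamma(\alpha+1-s_0)}{2\Gamma(s+1)}\Big(\frac m{m+r}\Big)^{\alpha}\,{}_2F_1\Big(\alpha,\alpha+1-s_0;s+1;\frac m{m+r}\Big).
\end{equation}
Near $r=0$ we have $f_s(r)=(\frac12+rg_1(r))\log r+g_2(r)$ with $g_1,g_2$ analytic.

All our summands are even in $v$ and in $w$. We therefore average $\cc$ over the sign changes that preserve $\Omega$. The involution $\iota$ replaces $\cc$ by $\cc^\iota(v,w)=\cc(w,v)$.

Write $f_v=f_s(r_v)$ and define
\[
\Phi(s)=\sum\cc(v,w)\,\db(f_w\partial f_v),\qquad \eta(s)=\sum\cc(v,w)f_w\partial f_v,
\]
\[
\Psi(s)=-\pi i\sum\cc(v,w)f_w\,\delta_{\mathbb D_v^+}.
\]
The derivatives are taken outside the union $\mathcal Z$ of the divisors of the vectors $v,w$ that occur. The restriction of $f_w$ to $\mathbb D_v^+$ is the secondary spherical function of \citet{OT}. Hence $\Psi(s)$ continues to $\C$ \citep[Theorem 6.3.1]{OT}, and by definition $\Psi(T,\varphi)_K=CT_{s=s_0}\Psi(s)$ on $X_\Gamma$.

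\subsection{Convergence}
Let $\psi_a(r)=r^{-1/2}(1+r)^{(1-a)/2}$.

\begin{lemma}\label{conv}
For $a,b>n-1$, the sum $\sum|\cc(v,w)|\psi_a(r_v)\psi_b(r_w)$ is integrable on $X_\Gamma$, and
\[
\sum|\cc(v,w)|(1+r_v)^{-a/2}(1+r_w)^{-b/2}
\]
converges locally uniformly. For fixed $b$, the latter sum is $O((a-n+1)^{-2})$ as $a\downarrow n-1$.
\end{lemma}

\begin{proof}
Since $\Gamma_{v,w}$ is a lattice in $G_{v,w}$, unfolding reduces the first claim to an integral over $\Omega$, with $z$ the base point. Let $e_1\perp z$ have norm one, and let $a_t$ be the hyperbolic rotation of $e_1$ towards the first axis of $z$. Write
\[
w=ka_te_1,\qquad v=ka_t(\cos\vartheta\,e_1+u),
\]
with $k\in K_\infty$, $t\ge0$, $u\perp e_1$ and $Q(u)=m$. If $u_1,u_2$ are the coordinates of $u$ along $z$, the invariant measure projects to
\[
\cosh^{n-1}t\,\sinh t\,(m+u_1^2+u_2^2)^{(n-3)/2}\,dt\,du_1du_2 .
\]
We have $r_w=\sinh^2t$ and $r_v=x^2+u_2^2$, where $x=u_1\cosh t+\cos\vartheta\sinh t$. Note that $|u_1|\le1+|x|$. The last factor of the density is thus $O((1+r_v)^{(n-3)/2})$ if $n\ge3$, and $O((1+|u_2|)^{-1})$ if $n=2$. Substituting $x$ for $u_1$, we find that the integral over $u$ is at most $C_a/\cosh t$, with $C_a=O((a-n+1)^{-2})$ as $a\downarrow n-1$. What remains is $\int_0^\infty\cosh^{n-1-b}t\,dt<\infty$.

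The other claims follow because $(1+r_v(z))/(1+r_v(z'))$ is bounded, uniformly in $v$, when $z,z'$ lie in a compact set.
\end{proof}

The same computation for a single vector shows that $\sum_w(1+r_w)^{-b/2}$, taken over finitely many $\Gamma$-orbits, converges for $b>n$.

\begin{proof}[Proof of Theorem \ref{thm1}(1)]
Let $a=\Re(s)+s_0>n-1$. In the invariant metric, $\|\partial r_v\|^2\ll r_v(1+r_v)$ and $\|\db\partial r_v\|\ll1+r_v$. Outside $\mathbb D_v^+$, the form $\db\partial\log r_v$ is a multiple of the K\"ahler form. It follows from \eqref{fs} that $f_v$, $\partial f_v$, $\db f_v$ and $\db\partial f_v$ are $O(\psi_a(r_v))$. By Lemma \ref{conv}, the series $\Phi(s)$ and $\eta(s)$ converge in $L^1$.

At a point outside $\mathcal Z$ the $r_v$ and $r_w$ are bounded below. There $e^{-4\pi yr_v}$ and its first two derivatives are $O(e^{-2\pi yr_v})$, and $\int|M_s(y)|e^{-2\pi yr}dy/y\ll r^{-a/2}$. So \eqref{unfold} converges absolutely and equals $\Phi(s)$.
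\end{proof}

The divisors $\mathbb D_v^+$ and $\mathbb D_w^+$ are transverse, and $f_v$ behaves like $\log|z_1|$ for a local equation $z_1$ of $\mathbb D^+_v$. The Poincar\'e--Lelong formula $\db[dz_1/z_1]=2\pi i\,\delta_{z_1=0}$ therefore gives
\begin{equation}\label{stokes}
[\Phi(s)]=\Psi(s)+\db[\eta(s)],\qquad\Re(s)>s_0 .
\end{equation}

\section{Meromorphic continuation of currents}\label{s3}

From now on $V$ is anisotropic, so that $\Gamma\bs G$ and $\Gamma_w\bs G_w$ are compact. We embed $\Phi(s)$ in a class of Poincar\'e series that is stable under differentiation. We first continue the sum over one vector, and then the sum over both.

\subsection{Symbols}
Let $W$ be a real vector space with a Euclidean norm, and put $\rho(x)=(1+|x|^2)^{-1/2}$. The map $x\mapsto(\rho,\rho x)$ identifies $W$ with an open hemisphere, whose closure we denote by $\overline W$. Let $S^a=\rho^aC^\infty(\overline W)$. This space is stable under invertible affine maps of $W$. Multiplication by a coordinate maps $S^a$ to $S^{a-1}$. Partial derivatives map $S^a$ to $S^{a+1}$, and so does $\mathsf E+a$, where $\mathsf E$ is the Euler operator. On the factor in $C^\infty(\overline W)$ these maps are differential operators that depend polynomially on $a$.

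Similarly let $S^{a,b}=\rho(v)^a\rho(w)^bC^\infty(\overline V_1\times\overline V_1)$. For $u\in C^\infty(\overline V_1\times\overline V_1)$ put
\[
Z(s_1,s_2;u)(g)=\sum\cc(v,w)\,h(g^{-1}v,g^{-1}w),\qquad h=\rho(v)^{s_1+s_0}\rho(w)^{s_2+s_0}u .
\]
By Lemma \ref{conv} this converges in $C^\infty(\Gamma\bs G)$ for $\Re(s_1),\Re(s_2)>s_0$.

\begin{lemma}\label{jensen}
Let $H$ be holomorphic on $|s-s_*|\le r$ with values in a Hilbert space, and let $q$ be a monic polynomial of degree $d$. Then $r^{2d}\|H(s_*)\|^2$ is at most the mean of $\|qH\|^2$ on the circle $|s-s_*|=r$.
\end{lemma}

\begin{proof}
The function $\log\|H\|$ is subharmonic, and the mean of $\log|q|$ is at least $d\log r$ by Jensen's formula. Add the two inequalities and use the convexity of the exponential.
\end{proof}

\subsection{Continuation along a special divisor}
Fix a vector $w$ that occurs in the support of $\cc$, and let $W=w^\perp$. For $u\in C^\infty(\overline W)$, $g\in G_w$ and $\Re(s)>s_0$, put
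\[
E(s;u)(g)=\sum_v\cc(v,w)\,(\rho^{s+s_0}u)\big(g^{-1}(v-\cos\vartheta\,w)\big).
\]
We do not assume that $u$ is finite under a maximal compact subgroup.

\begin{lemma}\label{one}
There is a closed discrete set $\cP\subset\C$, with $\cP-1\subset\cP$, such that every $E(s;u)$ continues meromorphically to $\C$ in $C^\infty(\Gamma_w\bs G_w)$ with poles in $\cP$. For each $A$ there is a $k$ such that $\sup|E(s;u)|\ll\|u\|_{C^k}$, locally uniformly for $|\Re(s)|<A$. Near $s_*\in\cP$, this bound holds after multiplication by a fixed power of $s-s_*$.
\end{lemma}

\begin{proof}
The Casimir element of $G_w$ acts on functions on $W$ as $\mathcal C=\mathsf E(\mathsf E+2s_0)-Q\square$, where $\square$ is the wave operator. Since $Q=m$ at the points of summation, iteration gives
\begin{equation}\label{rec1}
\prod_{k<N}\big((s+k)^2-s_0^2-\mathcal C\big)E(s;u)=E(s+N;D_{N,s}u).
\end{equation}
Here $D_{N,s}$ is a differential operator, polynomial in $s$. So each component $E_\pi(s;u)$ is meromorphic on $\C$, with pole orders bounded independently of $u$.

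Suppose that some $E_\pi(\cdot\,;u)$ has a pole at $s_*\notin\frac12\Z$. We claim that $\pi$ contains a nonzero vector that is fixed by $SO(n-1)$ and has $SO(2)$-weight $0$ or $\pm1$. After adding an integer to $s_*$, we may assume that no $E_\pi(\cdot\,;u)$ has a pole at $s_*+1$. The Laurent coefficient of the highest order occurring at $s_*$ is a nonzero continuous $G_w$-map $S^{a}\to\pi$, where $a=s_*+s_0$. It kills $S^{a+1}$. It also kills $QS^{a+2}$, because $Q=m$ in the sum. Hence it factors through the space $I$ of smooth functions on the punctured null cone that are positively homogeneous of degree $-a$.

We find generators of $I$ by a computation of the kind made in \citep{HT}. Write $Q=|x|^2-\zeta\bar\zeta$ with $x\in\R^{n-1}$ and $\zeta\in\C$. The functions $\zeta^j\bar\zeta^lP(x)$, with $P$ a homogeneous polynomial, $j-l\in\Z$ and $j+l+\deg P=-a$, span a dense subspace of $I$. Here $2j,2l\notin\Z$. The operators $X_i=\zeta\partial_{x_i}+2x_i\partial_{\bar\zeta}$ lie in the complexified Lie algebra of $G_w$, and on the cone
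\begin{align*}
X_i(\zeta^j\bar\zeta^{l}P)&=2l\,\zeta^j\bar\zeta^{l-1}x_iP+\zeta^{j+1}\bar\zeta^{l}\partial_{x_i}P,\\
\textstyle\sum_iX_i^2(\zeta^j\bar\zeta^l)&=2l(2l+n-3)\,\zeta^{j+1}\bar\zeta^{l-1}.
\end{align*}
These formulas and their conjugates show that the two functions $\zeta^j\bar\zeta^l$ with $j-l\in\{0,1\}$ generate $I$. The claim follows.

On these three types the operator $\mathcal C$ is elliptic and self-adjoint. Let $\cP$ consist of $\frac12\Z$ and of the numbers $\pm\lambda-k$, where $k\ge0$ is an integer and $\lambda^2-s_0^2$ is one of the corresponding eigenvalues. This set is closed and discrete, and every $E_\pi$ is holomorphic outside it. Apply Lemma \ref{jensen} to each $E_\pi$, using \eqref{rec1} with $N>A+s_0$, and sum over $\pi$. Near $s_*\in\cP$, apply it to $(s-s_*)^{2N}E_\pi$ instead. This gives the continuation and the bound in $L^2$. The derivatives of $E$ are series of the same kind, so Sobolev's inequality completes the proof.
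\end{proof}

We choose one set $\cP$ that works for the finitely many $\Gamma$-orbits of vectors $v$ and $w$.

\begin{proposition}\label{tube}
For each $A$ there is a $B$ such that $Z(s_1,s_2;u)$ continues meromorphically to $\Re(s_1)>-A$, $\Re(s_2)>B$, with values in $C^\infty(\Gamma\bs G)$ and poles only at $s_1\in\cP$. It depends continuously on $u$. The same holds with $s_1$ and $s_2$ exchanged.
\end{proposition}

\begin{proof}
We may assume that $A>s_0$ and $|\Re(s_1)|<A$. Write $w=\gamma w_0$, with $\gamma\in\Gamma$ and $w_0$ in a finite set. Then $\gamma^{-1}g=g_0g_1$ with $g_0\in G_{w_0}$ and $\|g_1^{\pm1}\|\ll\rho(g^{-1}w)^{-1}$. The sum over $v$ is the series of Lemma \ref{one}, evaluated at $g_0$, for the symbol
\[
x\mapsto h\big(g_1^{-1}(\cos\vartheta\,w_0+x),\,g^{-1}w\big).
\]
By the chain rule, the corresponding $C^k$ norm is $O(\rho(g^{-1}w)^{\Re(s_2)-C}\|u\|_{C^k})$, with $C$ depending only on $A$. The sum over $w$ thus converges for $\Re(s_2)>C+n$. The derivatives of $Z$ are again of the form $Z(s_1,s_2;u')$.
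\end{proof}

\subsection{A central element}
Write infinitesimal characters of $G$ as $(l_1,l_2,\dots)$, so that the trivial representation has $l_i=\rho_i:=n/2+1-i$. Let $C_1,C_2$ be the central elements of the enveloping algebra with Harish-Chandra images $C_j=\sum_il_i^{2j}-\sum_{i\ge3}\rho_i^{2j}$. Define
\[
p(s)=s^4-\tfrac12C_1s^2+\tfrac1{16}(2C_2-C_1^2).
\]
If $l_i=\rho_i$ for all $i\ge3$, then $p(s)$ acts as
\begin{equation}\label{roots}
(s^2-\mu_1^2)(s^2-\mu_2^2),\qquad \mu_1=\tfrac12(l_1+l_2),\quad\mu_2=\tfrac12(l_1-l_2).
\end{equation}

\begin{lemma}\label{capelli}
There are differential operators $D_1,D_2$ on $\overline V_1\times\overline V_1$, polynomial in $s_1,s_2$, such that
\[
p\big(\tfrac{s_1+s_2}2\big)Z(s_1,s_2;u)=Z(s_1+1,s_2;D_1u)+Z(s_1,s_2+1;D_2u).
\]
\end{lemma}

\begin{proof}
Let $\mathcal I\subset\C[V_1^2]$ be the ideal generated by $Q(v)$, $(v,w)$ and $Q(w)$. The quotient by $\mathcal I$ is isomorphic to the space of pluriharmonic polynomials. In degree $d$ it is a sum of irreducible representations with highest weights $(m_1,m_2,0,\dots,0)$, where $m_1+|m_2|=d$ \citep{KV}. For these, $l_1+|l_2|=d+n-1$.

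Let $\mathsf E$ be the Euler operator of $V_1^2$. By \eqref{roots}, the differential operator $D=p(\mathsf E/2+s_0)$ maps every polynomial into $\mathcal I$. Applying it to monomials of increasing degree shows that its coefficients lie in $\mathcal I$. As $D$ preserves bidegrees,
\[
D=Q(v)D_{20}+(v,w)D_{11}+Q(w)D_{02},
\]
where $D_{ij}$ has polynomial coefficients and bidegree $(-i,-j)$. It therefore maps $S^{a,b}$ to $S^{a+i,b+j}$. The three quadratic factors are constant on $\Omega$.

Finally, take $a=s_1+s_0$ and $b=s_2+s_0$. Since $p$ is even, $p(\frac{s_1+s_2}2)-D$ is divisible by $\mathsf E+a+b$. This operator maps $S^{a,b}$ into $S^{a+1,b}+S^{a,b+1}$.
\end{proof}

Let $p_\pi(s)$ be the monic quartic by which $p(s)$ acts on $\pi\subset L^2(\Gamma\bs G)$.

\begin{proposition}\label{cont}
Fix integers $i,j\ge0$. For each $A$ there is an $N$ such that
\[
\prod_{k=i+j}^{N}p(s+k/2)\cdot Z(s+i,s+j;u)
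\]
continues meromorphically to $\Re(s)>-A$ in $C^\infty(\Gamma\bs G)$, continuously in $u$ and with poles in $\cP$. In particular $Z_\pi(s+i,s+j;u)$ is meromorphic on $\C$. Outside $\cP$, its poles are among the zeros of the $p_\pi(s+k/2)$ with $k\ge i+j$, counted with multiplicity.
\end{proposition}

\begin{proof}
By Lemma \ref{capelli}, the product is a sum of terms $Z(s+i',s+j';u')$ with $i',j'\geq 0$ and $i'+j'=N+1$. One of $i',j'$ exceeds $N/2$, so Proposition \ref{tube} applies when $N$ is large.
\end{proof}

\subsection{The zeros of $p_\pi$}
Let $\Pi$ be the set of $\pi$ that contain a $K_\infty$-type of $\mathfrak p^\pm$ or of $\mathfrak p^+\otimes\mathfrak p^-$.

\begin{lemma}\label{acc}
The set of zeros of the $p_\pi$, for $\pi\in\Pi$, has no accumulation point outside $i\R\cup[-\theta_n,\theta_n]$.
\end{lemma}

\begin{proof}
Let $n=2$. Then \eqref{roots} holds for all $\pi$, and $\mu_j^2-\frac14$ is the Casimir eigenvalue on the $j$-th factor of $\mathfrak{sl}_2\times\mathfrak{sl}_2$. Each factor of $\pi$ contains a vector of weight $0$ or $\pm2$. So $\mu_j\in i\R$, or $\mu_j=\pm\frac12$, or the factor is a complementary series. The group $Spin(V)$ is the norm one group of a quaternion algebra over a quadratic \'etale $F$-algebra, and $\Gamma$ is a congruence subgroup. In the last case, the Jacquet--Langlands correspondence and the bound of \citet{BB} towards the Ramanujan conjecture give $|\mu_j|\le7/64$.

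Let $n\ge3$, and consider a sequence of distinct $\pi\in\Pi$ with zeros tending to $s_*$. By ellipticity, $|C_1|\to\infty$. Every irreducible unitary representation is unitarily induced from a parabolic subgroup, starting from a unitary representation $\sigma$ with real infinitesimal character, twisted by a unitary character $e^{i\nu}$ \citep[Theorem 16.10]{Kn}. We may assume that the parabolic subgroup is fixed. By Frobenius reciprocity, $\sigma$ contains one of finitely many types of its maximal compact subgroup. Unitarity then bounds its Casimir eigenvalue from above, so its infinitesimal character is bounded. Thus $|\nu|\to\infty$, and the parabolic subgroup is proper.

If the Levi algebra is $\R\oplus\mathfrak{so}(n-1,1)$, then $p_\pi(s)=\nu^4/16+O(\nu^2)$ for bounded $s$, which is impossible. Otherwise it is $\R^2\oplus\mathfrak{so}(n-2)$ or $\mathfrak{gl}_2\oplus\mathfrak{so}(n-2)$. Up to signs, the infinitesimal character is then $(\mu_1+\mu_2,\mu_1-\mu_2,l_3,\dots)$, with $\mu_2\in i\R$ tending to infinity and $(l_3,\dots)$ the bounded infinitesimal character of a representation of $SO(n-2)$. In particular $e:=\sum_{i\ge3}(l_i^2-\rho_i^2)\ge0$.

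In the first case $\mu_1\in i\R$. In the second, $\mu_1^2-\frac14$ is the Casimir eigenvalue of a unitary representation of $SL_2(\R)$. The circle in this $SL_2(\R)$ rotates a positive plane and the negative plane through equal angles, so its weights on $\mathfrak p^\pm$ and $\mathfrak p^+\otimes\mathfrak p^-$ lie in $[-2,2]$. A unitary representation containing such a weight has $\mu_1^2\le\frac14$. In both cases, for bounded $s$,
\[
p_\pi(s)=(s^2-\mu_1^2+e/4)(s^2-\mu_2^2+e/4)+O(1).
\]
Hence $s_*^2=\lim(\mu_1^2-e/4)$ is real and at most $\frac14$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{s35}
Write $f_s=f^0+f^\infty$ by means of a smooth cutoff, with $f^0$ supported in $r\le2$ and $f^\infty$ in $r\ge1$. On $Q(v)=1$, the function $v\mapsto f^\infty(r_v)$ at the base point agrees with a symbol in $S^{s+s_0}$. This symbol is meromorphic in $s$, with real poles. Each of $\Phi(s)$ and $\eta(s)$ splits into four sums.

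The sum with two factors $f^0$ is locally finite. A sum with one factor $f^0$ is locally finite in the corresponding vector. By Lemma \ref{one}, applied as in Proposition \ref{tube}, the sum over the other vector continues to $\C$ as a smooth function. These three sums therefore continue to $\C$ as integrable forms, smooth outside $\mathcal Z$, with poles in $\cP\cup\R$.

The coefficients of the fourth sum, lifted to $\Gamma\bs G$, have the form $Z(s,s;u_s)$ and lie in $\bigoplus_{\pi\in\Pi}\pi$. Fix $N$ as in Proposition \ref{cont}. By Lemma \ref{acc}, the monic polynomials $\prod_{k\le N}p_\pi(s+k/2)$ have altogether finitely many zeros in any compact subset of $\mathcal U$. So on such a set their inverses become bounded, uniformly in $\pi\in\Pi$, after multiplication by one fixed polynomial. Proposition \ref{cont} now continues the fourth sum to $\mathcal U$ in every Sobolev space.

Suppose that $\cc\ge0$ and $\cc\neq0$. Pair \eqref{stokes} with the $(n-1)$-st power of the K\"ahler form and unfold. The result is a nonzero constant times $\int_0^\infty f_s(r)(m+r)^{(n-3)/2}dr$, which is unbounded as $s\downarrow s_0$. This proves (2).

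The identity in (3) is the constant term of \eqref{stokes}. Its left side is an integrable form, while $\Psi(T,\varphi)_K$ is supported on a divisor. The two can agree only if both vanish.\qed

\subsection{A modified kernel}
We now prove Proposition \ref{flat}. Put $\epsilon=s-s_0$, and in \eqref{unfold} replace the factor $M_s(y)$ by
\begin{equation}\label{Mflat}
M_s^\flat(y)=-\tfrac12(1-y^{-\epsilon})^3\quad(y\ge1),\qquad M_s^\flat(y)=0\quad(y<1).
\end{equation}
Its Laplace transform $f^\flat$ decreases rapidly, with all derivatives, as $r\to\infty$. By the expansion of the incomplete gamma function,
\[
f^\flat(r)=\tfrac12\log r+\sum_{j=1}^3c_j(s)r^{j\epsilon}+g(r,s),
\]
where $g$ is analytic in $r$ and all terms are meromorphic in $s$. For $\Re(s)>s_0$, the argument of Section \ref{s2} shows that the new lift is an integrable form, equal as a current to
\[
\Psi(s)+\db[\eta^\flat(s)],\qquad\eta^\flat(s)=\sum\cc(v,w)f_w\,\partial f^\flat(r_v).
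\]
Split $\eta^\flat$ as in Section \ref{s35}. The fourth sum now continues to $\C$ by Proposition \ref{tube} alone, since $f^\flat$ decreases rapidly. The other three continue as currents, because the distribution $|z_1|^{2j\epsilon}$ does.

For small $|\epsilon|$ we have $|M_s^\flat(y)|\ll|\epsilon|^3y^{1/4}$. Hence $f^\flat=O(|\epsilon|^3)$ in the Schwartz topology on $r\ge1$. For $r_v\le2$ we get the integrable bound $\|\partial f^\flat(r_v)\|\ll|\epsilon|^3r_v^{-3/4}$. By Lemma \ref{conv}, with $v$ and $w$ exchanged, the sums over $w$ have a pole of order at most two at $s_0$. So $\eta^\flat(s)$ vanishes at $s_0$.\qed

\section{The case of Shimura surfaces}\label{s4}

Throughout this section $n=2$. To prove Theorem \ref{thm2}(2) we assume that a continuation exists. In Section \ref{s42} we deduce that a much larger family of Poincar\'e series has no poles in a certain disc. In Section \ref{s43} we let a member of this family concentrate. The contributions of different special divisors then become orthogonal, and the limit has continuous spectrum. This contradicts the absence of poles.

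\subsection{Coordinates}\label{s41}
Identify $(V_1,Q)$ with $(M_2(\R),\det)$, with action $v\mapsto g_1vg_2^{-1}$. Then $\mathbb D^+=\HH\times\HH$ and $r_v=\sinh^2(d(z_1,vz_2)/2)$. We view $\Gamma$ inside $PSL_2(\R)^2$, write $G_2$ for the second factor, and put $\mathcal X=\Gamma\bs(\HH\times G_2)$. Let $\Delta=y^2(\partial_x^2+\partial_y^2)$. Let $\Delta_1,\Delta_2$ be the Casimir operators of the two factors, normalized to induce $\Delta$ on $\HH$. They act on $\pi$ by $\mu_j^2-\frac14$, with $\mu_j\in\R\cup i\R$.

If $\det V$ is a square, then $\Gamma$ contains a product of two cocompact Fuchsian groups with finite index. For $\pi\in\Pi$, the $\mu_j$ then come from the spectra of these groups in weights $0,\pm2$, so they form a closed discrete set. The argument of Section \ref{s35} applies on all of $\C$. This proves Theorem \ref{thm2}(1).

Now assume the hypotheses of part (2). The center of the even Clifford algebra is then a field, so $\Gamma$ projects injectively to $G_2$. The function $\cc$ is real, and we choose a component on which
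\[
\dd:=\cc-\cc^\iota\neq0.
\]
In the example following Theorem \ref{thm2}, no vector $v$ is proportional to a vector $w$. The two families are then different: by \eqref{stokes} and the estimates of Section \ref{s2}, $\Phi(s)$ has a nonzero term of size $r_v^{-1/2}$ proportional to $\partial\log r_v$ along $\mathbb D_v^+$, whereas for $\cc^\iota$ that term is proportional to $\db\log r_v$. In any case $\dd\ne0$ is clear there, and it is all that we use.

Suppose that $[\Phi(s)]$ continues to a domain $\mathcal O$ as in the theorem. Choose $\tau\in\R$ and a closed disc $D$ with center $i\tau$ and radius at most $1/10$ such that $D-1\subset\mathcal O$, and such that $D-1$ avoids $\R$, $\cP$, the poles of $[\Phi(s)]$ and the conjugates of these sets. All nearby values of $\tau$ are also admissible. We use the variables
\[
t=s+1,\qquad \alpha=\tfrac12(s+\tfrac12)=\tfrac12(t-\tfrac12).
\]

For $(z,g)\in\HH\times G_2$ put $\zeta_v=g^{-1}v^{-1}z\in\HH$. Let $\varrho(\zeta)=1/\cosh d(\zeta,i)$ and $\cA^\alpha=\varrho^\alpha C^\infty(\overline\HH)$, where $\overline\HH$ is the closed disc. For $A,B\in\cA^\alpha$ define a function on $\mathcal X$ by
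\[
\{A,B\}=\sum\dd(v,w)A(\zeta_v)B(\zeta_w)=-\{B,A\}.
\]
The disc coordinate of $v^{-1}i$ is a quotient of two linear forms in $v$, with denominator of size $|v|$ on $SL_2(\R)$. So $v\mapsto A(v^{-1}i)$ is the restriction of a symbol in $S^{2\alpha}$, and Section \ref{s3} applies to $\{A,B\}$.

We need a formula for $\Delta_1$. Write $\zeta=\zeta_w=x+iy$ and $\zeta'=\zeta_v=x'+iy'$. Then $\zeta'=\gamma\zeta$, where $\gamma=g^{-1}v^{-1}wg=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has trace $2\cos\vartheta$. Let $j=c\zeta+d=\sqrt{y/y'}\,e^{i\omega}$. We have
\begin{equation}\label{jid}
a=c\zeta'+j^{-1},\qquad c(\zeta-\zeta')=j+j^{-1}-2\cos\vartheta .
\end{equation}
Since $c\sqrt{yy'}=\sin\omega$, taking real parts gives
\begin{equation}\label{angle}
(x-x')\sin\omega=(y+y')\cos\omega-2\cos\vartheta\sqrt{yy'} .
\end{equation}
Finally $d\zeta'/d\zeta=j^{-2}$. Hence, with $A$ evaluated at $\zeta'$ and $B$ at $\zeta$,
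\begin{multline}\label{leib}
\Delta_1(AB)=\Delta A\cdot B+A\cdot\Delta B\\+2yy'\big(\cos2\omega\,(A_xB_x+A_yB_y)+\sin2\omega\,(A_xB_y-A_yB_x)\big).
\end{multline}
Fix a smooth function $\kappa$ on $[0,\infty)$ that equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$.

\subsection{Vanishing of residues}\label{s42}

\begin{proposition}\label{res}
Let $\pi$ be spherical, with $\mu_2\in i\R$ and $|\mu_2|>|\tau|+1$. For all holomorphic families $A_t\in\cA^\alpha$ and $B_t\in\cA^{\alpha+1}$, the function $\{A_t,B_t\}_\pi$ is holomorphic on $D$.
\end{proposition}

\begin{proof}
By Proposition \ref{cont} and \eqref{roots}, a pole in $D$ can occur only if $\mu_1\in D\cap i\R$, for a suitable choice of sign of $\mu_1$. It is then simple and lies at $t=\mu_1$. The same holds for families in $\cA^\alpha\times\cA^\alpha$. Fix $t=\mu_1$; then $\alpha\notin\R$.

As the pole is simple, the residue depends only on the values of the families at $t$. It is a continuous $G_2$-equivariant bilinear map from $\cA^\alpha\times\cA^\alpha$ to $\pi\cap L^2(\mathcal X)$, which is an irreducible representation of $G_2$. Let $\ell(A,B)$ be its inner product with a spherical vector. By equivariance it suffices to show that $\ell=0$ on $\cA^\alpha\times\cA^{\alpha+1}$.

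The form $\ell$ is antisymmetric and invariant under rotations. By Proposition \ref{cont}, symbols in $S^{2\alpha+i,2\alpha+j}$ with $i+j\ge4$ give no pole at $t$. So $\ell$ vanishes on $\cA^{\alpha+i}\times\cA^{\alpha+j}$ when $i+j\ge2$. We have
\[
\cA^\alpha/\cA^{\alpha+2}=I_0\oplus I_1,
\]
where $I_0$ and $I_1=\cA^{\alpha+1}/\cA^{\alpha+2}$ are the eigenspaces of $\Delta$ for the eigenvalues $\alpha(\alpha-1)$ and $\alpha(\alpha+1)$. Boundary values identify each of them with $C^\infty(S^1)$. Let $e_k\in I_0$ and $e_k'\in I_1$ be the Fourier bases. The raising and lowering operators act by
\[
\mathsf Re_k=(\alpha+k)e_{k+1},\qquad\mathsf Le_k=(\alpha-k)e_{k-1},
\]
and likewise on the $e_k'$ with $\alpha+1$ in place of $\alpha$. On vectors of weight zero, $\Delta_2=\mathsf{LR}$. Let $u_k=\ell(e_k,e_{-k})$ and $\beta=\alpha$, or else $u_k=\ell(e_k,e'_{-k})$ and $\beta=\alpha+1$. Applying $\mathsf{LR}$ to the tensor product gives, in both cases,
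\begin{multline}\label{three}
(\mu_2^2-\tfrac14)u_k=(\alpha+k)(\beta+k)u_{k+1}+(\alpha-k)(\beta-k)u_{k-1}\\+\big(\alpha(\alpha-1)+\beta(\beta-1)-2k^2\big)u_k .
\end{multline}

\emph{Step 1: $\ell$ vanishes on $I_0\times I_0$.} Take two classes in $I_0$ with disjoint supports in $S^1$. After a rotation, they are represented by $A=y^\alpha\chi(x)\kappa(y)$ and $B=y^\alpha\chi'(x)\kappa(y)$, where $\chi,\chi'$ have disjoint compact supports. At the base point, $y'^{-1/2}$ and $y^{-1/2}$ are the absolute values of complex linear forms in $v$ and in $w$, and $j$ is the quotient of these forms. So on the support of $AB$, the functions $\sqrt{y'}$, $\sqrt y$ and $e^{i\omega}$ are symbols of orders $(1,0)$, $(0,1)$ and $(0,0)$. By \eqref{angle}, $\sin\omega$ agrees on $\Omega$ with a sum of symbols of total order two.

Now \eqref{leib} shows that $(\Delta_1-s^2+\frac14)(AB)$ agrees on $\Omega$ with a sum of symbols in $S^{2\alpha+i,2\alpha+j}$ with $i+j=4$, holomorphic in $s$. Since $\mu_1^2\neq(\mu_1-1)^2$, we get $\ell(A,B)=0$.

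Thus on $I_0\times I_0$ the form $\ell$ is a rotation invariant distribution supported on the diagonal, and $\ell(e_k,e_{-k})$ is a polynomial in $k$. Suppose that it is nonzero, of degree $d$. The coefficient of $k^d$ in \eqref{three} gives $\mu_2^2=(2\alpha+d-\frac12)^2=(s+d)^2$. This contradicts $|\Im\mu_2|>|\Im s|$.

\emph{Step 2: two relations.} Regard $f^\infty$ as a radial function $f\in\cA^\alpha$, and let $P=\sum\cc(v,w)f(\zeta_v)f(\zeta_w)$. By Section \ref{s35}, the part of $\Phi(s)$ built from $f^\infty$ continues to $\mathcal O$, without poles on $D-1$ or on its conjugate. Its coefficient of $d\bar z_k\wedge dz_k$, multiplied by $4\Im(z_k)^2$, is
\[
\tfrac12\Delta_kP+\tfrac12\{\Delta f,f\}+i\mathcal J_k\qquad(k=1,2).
\]
Here $\mathcal J_k$ is the sum, with weights $\cc$, of the hyperbolic Jacobians of $f(\zeta_v),f(\zeta_w)$ with respect to $z_k$. In particular $\mathcal J_2$ is a nonzero constant times $\{\mathsf Rf,\mathsf Lf\}$.

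For large real $s$, the functions $P$, $\{\Delta f,f\}$ and $\mathcal J_k$ are real. By reflection, $\mathcal J_k$ and $\Delta_kP+\{\Delta f,f\}$ continue separately, without poles on $D-1$. Take $\pi$-components and use $\mu_1^2\ne\mu_2^2$. We obtain
\begin{equation}\label{two}
\ell(\Delta f,f)=0,\qquad\ell(\mathsf Rf,\mathsf Lf)=0 .
\end{equation}

\emph{Step 3.} By \eqref{fs}, $f$ is a nonzero multiple of
\[
r^{-\alpha}-\frac{2m\alpha^2}{4\alpha+1}r^{-\alpha-1}+O(r^{-\alpha-2}).
\]
On radial functions $\Delta=r(r+1)\partial_r^2+(2r+1)\partial_r$. So $(\Delta-\alpha(\alpha-1))f$ has leading term proportional to $\alpha^2(1-\frac{4m\alpha}{4\alpha+1})r^{-\alpha-1}$, which is nonzero because $\alpha\notin\R$. Hence the class of $f$ is $Ce_0+C'e_0'$ with $CC'\ne0$.

Let $u_k=\ell(e_k,e'_{-k})$. By antisymmetry and Step 1, the relations \eqref{two} say that $u_0=0$ and $u_1=u_{-1}$. The case $k=0$ of \eqref{three} gives $u_1+u_{-1}=0$. So $u_{\pm1}=0$, and \eqref{three} forces $u_k=0$ for all $k$. Thus $\ell$ vanishes on $I_0\times I_1$, as required.
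\end{proof}

\subsection{Concentrated test functions}\label{s43}
Fix nonzero smooth functions $\chi_0$ and $\chi_1$, supported in $[-1,1]$ and $[2,3]$ respectively. Put
\[
A=y^\alpha\chi_0(x)\kappa(y),\qquad B=y^{\alpha+1}\chi_1(x)\kappa(y).
\]
Let $R\to\infty$ through powers of $2$, and define
\[
Z_R(t)=R^\alpha\{A(R\,\cdot),B\},\qquad F_R(t)=(\Delta_1-t^2+\tfrac14)Z_R(t).
\]
Our next aim is to describe $F_R$ for large $R$.

Let $\mathcal W$ be the set of classes $\pm w$ that occur in the support of $\dd$, and let $\cY=\Gamma\bs(\mathcal W\times G_2)$. This is a finite union of compact quotients $\Lambda_w\bs G_2$, where $\Lambda_w$ is the second projection of the stabilizer of $\pm w$. Put $a_R=\operatorname{diag}(R^{-1/2},R^{1/2})$. For a function $H$ on $\HH\times\cY$, define a function on $\mathcal X$ by
\[
J_RH(z,g)=\sum_{w\in\mathcal W}H(\zeta_w,[w,ga_R]).
\]
By the remark after Lemma \ref{conv}, uniformly in $R$,
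\begin{equation}\label{Jsup}
\|J_RH\|_\infty\ll\sup\varrho^{-5/4}|H| .
\end{equation}

For $g'\in G_2$ let $a,b,c,d$ be the entries of $g'^{-1}v^{-1}wg'$. The fixed point of this matrix is $(a-\cos\vartheta)/c+i\sin\vartheta/|c|$. For given $w$, these points form a uniformly discrete subset of $\HH$, and each comes from at most two vectors $v$. Therefore, uniformly in $w$, $g'$ and $q>0$,
\begin{equation}\label{count}
\#\{v:\dd(v,w)\ne0,\ |a|\ll1,\ |c|\asymp q\}\ll1,
\end{equation}
since the fixed points in question lie at bounded distance from $i/q$.

Define a function on $\cY$ by
\[
\cE_t([w,g'])=2\sum_v\dd(v,w)\,|c|^{1/2-t}\chi_0(a/c).
\]
The sum is interpreted by writing $1=\kappa(|c|/\delta)+(1-\kappa(|c|/\delta))$ with $0<\delta\le1$. By \eqref{count}, the first part converges uniformly when $\Re(t)<\frac12$, and it is $O(\delta^{2/5})$ for $t\in D$. The second part, which we call $\cE_t^\delta$, is defined by Lemma \ref{one} with $s=t-1$. The total is continuous on $\cY$ and independent of $\delta$. Finally put
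\[
B_t^*=(y/|\zeta|^2)^\alpha B,\qquad B_t'=(\Delta-t^2+\tfrac14)B_t^* .
\]
These functions have bounded support, and $B'_t=O(y^{\Re(t)+5/2})$.

\begin{proposition}\label{limit}
For large $R$, the function $F_R$ continues meromorphically to $\Re(t)>-\frac18$ with values in $L^2(\mathcal X)$, and it is holomorphic on $D$. Uniformly for $t\in D$,
\[
\|F_R(t)-J_R(B_t'\otimes\cE_t)\|_{L^2}\to0 .
\]
\end{proposition}

\begin{proof}
Take $g'=ga_R$, so that $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ maps $R\zeta$ to $R\zeta'$. Put
\[
\sigma=\Re(t),\qquad Y=Ry',\qquad\xi=-1/(R\zeta),\qquad q=|c-d\xi|=|j|/(R|\zeta|).
\]
Then $R\zeta'=(a-b\xi)/(c-d\xi)$ and $Y=\Im(\xi)/q^2$.

Let $k$ be the coefficient of $\dd(v,w)$ in $F_R$. It is supported where $|x'|\le1/R$, $Y\le1$, $2\le x\le3$ and $y\le1$. There $\sin\omega\ll y+Y$ by \eqref{angle}, so \eqref{leib} gives
\begin{equation}\label{kbd}
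k\ll(RY)^{\Re\alpha}y^{\Re\alpha+1}(y^2+Y^2)\asymp y^{\sigma+1/2}q^{1/2-\sigma}(y^2+Y^2).
\end{equation}
Fix $\delta$. For large $\sigma$ we split the series into three parts, and we continue each of them.

(a) \emph{The terms $\kappa(q/\delta)k$ with $y\le Y$.} These are $O(R^{\Re\alpha}(Ry')^{11/20}y^{\Re\alpha+1})$. On the support, $y'\asymp\varrho(\zeta')$ and $y\asymp\varrho(\zeta)$. By Lemma \ref{conv}, the sum converges for $\sigma>-\frac18$, and on $D$ its supremum is $O(R^{7/20})$. Now average over right rotations of $g$. This does not change $\varrho(\zeta)$ or $\varrho(\zeta')$, and the condition $|\zeta'|\le2/R$ holds for a set of rotations of measure $O(1/R)$. So the $L^1$ norm is $O(R^{-13/20})$, and the $L^2$ norm is $O(R^{-3/20})$.

(b) \emph{The terms $\kappa(q/\delta)k$ with $y>Y$.} Here $|j|>\sqrt R$, so $R^{-1/2}\ll q\le\delta$. Applying \eqref{jid} to $R\zeta$ and $R\zeta'$ gives $|c|\asymp q$ and $|a|\ll1$. Sum \eqref{kbd} over dyadic ranges of $q$ using \eqref{count}, and then over $w$ using \eqref{Jsup}. The sum converges for $\sigma>-\frac18$, and on $D$ it is $O(\delta^{2/5})$, uniformly in $R$.

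(c) \emph{The terms $(1-\kappa(q/\delta))k$.} Here $q\ge\delta/2$, so $\kappa(Y)=1$ for large $R$. Then
\[
R^\alpha A(R\zeta')B(\zeta)=B_t^*(\zeta)\,h_\xi(\gamma),\qquad h_\xi(\gamma)=|c-d\xi|^{-2\alpha}\chi_0\Big(\Re\frac{a-b\xi}{c-d\xi}\Big).
\]
Let $|\xi|$ be small in terms of $\delta$. On the part of the support of $h_\xi$ where $q\ge\delta/2$, we have $|a-b\xi|\le2q$. The relations $(a-b\xi)d-b(c-d\xi)=1$ and $a+d=2\cos\vartheta$ give $|b|\le2|d|+2/\delta$ and $|d|\le2+2q+|b\xi|$. Hence $\|\gamma\|\ll_\delta q\asymp|c|$. Insert a fixed cutoff to the region $1+\|\gamma\|\ll_\delta|c|$. Then $h_\xi$ and its derivatives in $\xi$, multiplied by $1-\kappa(q/\delta)$, are symbols of order $2\alpha$ in $\gamma$ that depend smoothly on $\xi$ near $0$.

The matrix $\gamma$ does not depend on $z$. Also $\xi=O(1/R)$, and the hyperbolic derivatives of $\xi$ with respect to $\zeta$ are $O(y/R)$. Therefore
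\[
(1-\kappa(q/\delta))k=B_t'(\zeta)(1-\kappa(|c|/\delta))h_0(\gamma)+O_\delta(y^{\sigma+3/2}/R)
\]
in the topology of $S^{2\alpha}$. Apply Lemma \ref{one} to the sum over $v$, and then \eqref{Jsup}. This part continues to $\sigma>-\frac18$, and on $D$ it equals $J_R(B_t'\otimes\cE_t^\delta)+O_\delta(1/R)$.

To conclude, let $R\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{lemma}\label{nonconst}
For all $\tau$ outside a discrete set, $\cE_{i\tau}$ is not locally constant on $\cY$.
\end{lemma}

\begin{proof}
Fix $v_0,w$ with $\dd(v_0,w)\ne0$. A term with fixed point $x+iy$ has $|c|=\sin\vartheta/y$ and $a/c=x\pm y\cot\vartheta$. The regions $\{|x\pm y\cot\vartheta|\le1,\ y\ge\sin\vartheta\}$ have finite hyperbolic area. So for almost every $g'$ there are only finitely many nonzero terms with $|c|\le1$. For such $g'$, the function $\cE_t([w,g'])$ is the continuation of a general Dirichlet series that converges for large $\Re(t)$. Fix one such point $g''$.

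The fixed point belonging to $v_0$ contributes the coefficient
\[
2\dd_+\chi_0(x+y\cot\vartheta)+2\dd_-\chi_0(x-y\cot\vartheta),
\]
where one of $\dd_\pm$ is $\dd(v_0,w)$. If $\cos\vartheta=0$, the two vectors are $\pm v_0$ and $\dd_+=\dd_-$. In all cases the coefficient is nonzero on a nonempty open set of $g'$. For almost every $g'$ in this set, the corresponding value of $|c|$ belongs to no other fixed point and does not occur in the series at $g''$. By uniqueness of Dirichlet series, $\cE_t([w,g'])-\cE_t([w,g''])$ is a nonzero meromorphic function of $t$.
\end{proof}

We choose $\tau$ as in this lemma.

\subsection{Orthogonality of distinct divisors}
Let $\mathcal H\subset L^2(\HH\times\cY)$ consist of the functions with mean zero on each component of each fibre $\{\zeta\}\times\cY$. Let $\mathcal H_c$ be its dense subspace of smooth functions with compact support.

\begin{lemma}\label{ratner}
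Let $H$ be continuous on $\HH\times\cY$ with $H=O(\varrho^2)$, and let $H'\in\mathcal H_c$. Then $\langle J_RH,J_RH'\rangle\to\langle H,H'\rangle$.
\end{lemma}

\begin{proof}
By \eqref{Jsup} we may assume that $H$ has compact support. The diagonal terms $w=w'$ unfold to $\langle H,H'\rangle$. On a relatively compact fundamental domain for $\Gamma$, only a finite set of other pairs $w\ne w'$ in $\mathcal W$ contributes, and this set is independent of $R$.

Fix such a pair. Since $\Gamma\to G_2$ is injective, an element of $\Lambda_w\cap\Lambda_{w'}$ comes from an element of $\Gamma$ that fixes both classes. It therefore centralizes $w^{-1}w'\ne1$ in $PSL_2(\R)$. So $\Lambda_w\cap\Lambda_{w'}$ is not a lattice. By \citet{Ra}, the closure of an orbit of the diagonal subgroup in $\Lambda_w\bs G_2\times\Lambda_{w'}\bs G_2$ is a finite volume orbit of a closed subgroup containing it. The diagonal is a maximal connected subgroup, so the orbit of $(\Lambda_w,\Lambda_{w'})$ is dense.

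We use the following theorem of \citet{Sh}. Let a noncompact simple subgroup $S$ have a dense orbit $xS$ in a homogeneous space of finite volume. Let $a\in S$ be semisimple with unbounded powers, and let $U\subset S$ be the horospherical subgroup that it expands. Then the translates by $a^k$ of any absolutely continuous probability measure on $xU$ become equidistributed.

By Fubini's theorem, $([w,ga_R],[w',ga_R])$ thus becomes equidistributed when $g$ has any absolutely continuous distribution. Since $H'$ has mean zero, the term $(w,w')$ tends to $0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}(2)}
Fix a real function $\Theta\in C_c((-\infty,0))$ with $\Theta(-1)\ne0$. For large $R$, every $\pi$ that meets $L^2(\mathcal X)$ and is not killed by $\Theta(\Delta_2/R)$ satisfies the hypotheses of Proposition \ref{res}. For such $\pi$, the function $Z_{R,\pi}$ is holomorphic on $D$, and $(\mu_1^2-t^2)Z_{R,\pi}=F_{R,\pi}$. By Proposition \ref{limit} and \eqref{Jsup}, $\|F_R(t)\|$ is bounded on $D$ uniformly in $R$. Apply Lemma \ref{jensen} and sum over $\pi$. We find that $U_R=\sum_\pi\Theta(\Delta_2/R)Z_{R,\pi}(i\tau)$ satisfies
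\begin{equation}\label{UR}
\|U_R\|_{L^2}\ll1,\qquad(\Delta_1+\tau^2+\tfrac14)U_R=\Theta(\Delta_2/R)F_R(i\tau).
\end{equation}

We pass to the limit. Let $\mathcal K$ be the Hilbert space of bounded sequences $(u_R)$ in $L^2(\mathcal X)$, modulo null sequences, with inner products computed along a fixed free ultrafilter. By Lemma \ref{ratner}, the maps $J_R$ induce an isometry $J:\mathcal H\to\mathcal K$. Let $\cE^0$ be $\cE_{i\tau}$ minus its means on the components of $\cY$; it is nonzero by Lemma \ref{nonconst}. Proposition \ref{limit} and Lemma \ref{ratner} give
\[
J^*\big((F_R(i\tau))_R\big)=B'_{i\tau}\otimes\cE^0 .
\]

In the standard basis of $\mathfrak{sl}_2$ we have $\Delta_2=\frac14\mathsf h^2+\frac12(\mathsf{ef}+\mathsf{fe})$. Conjugation by $a_R^{-1}$ multiplies $\mathsf e,\mathsf h,\mathsf f$ by $R,1,R^{-1}$. Use the coordinate $-1/\zeta=x_1+iy_1$ on $\HH$, in which $\mathsf f$ acts as $\partial_{x_1}$. Write $i\mathsf N$ for the action of $\mathsf e$ on $L^2(\cY)$, and put $\mathsf M=i\mathsf N\partial_{x_1}$. For $H\in\mathcal H_c$ we then have
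\[
\Delta_1J_RH=J_R\Delta H,\qquad R^{-1}\Delta_2J_RH=J_R\mathsf MH+O(1/R).
\]
The operators $i\mathsf N$ and $\partial_{x_1}$ generate a unitary action of $\R^2$, and $\mathcal H_c$ is a dense invariant space of smooth vectors. It is therefore a core for the self-adjoint operator $\mathsf M$ \citep{Po}. It follows that $J$ intertwines $(\mathsf M\pm i)^{-1}$ with $(\Delta_2/R\pm i)^{-1}$. By the Stone--Weierstrass theorem, it intertwines $\Theta(\mathsf M)$ with $\Theta(\Delta_2/R)$. So \eqref{UR} shows that $U=J^*((U_R)_R)\in\mathcal H$ solves
\begin{equation}\label{final}
(\Delta+\tau^2+\tfrac14)U=\Theta(\mathsf M)(B'_{i\tau}\otimes\cE^0)
\end{equation}
in the sense of distributions.

It remains to see that \eqref{final} has no square integrable solution. Take Fourier transforms in $x_1$. For almost every $k$, the $L^2(\cY)$-valued function
\[
u(y_1)=\widehat{B^*_{i\tau}}(k,y_1)\,\Theta(-k\mathsf N)\cE^0-\widehat U(k,y_1)
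\]
solves $y_1^2u''-k^2y_1^2u+(\tau^2+\frac14)u=0$ and lies in $L^2(dy_1/y_1^2)$ near infinity. Hence $u=\sqrt{y_1}K_{i\tau}(|k|y_1)\,u_0$ for a vector $u_0$.

As $y_1\to0$ we have $\widehat{B^*_{i\tau}}(k,y_1)=y_1^{1/2+i\tau}(\widehat\chi(k)+O(y_1))$, where $\chi$ is a nonzero function with compact support. Since $\tau\ne0$, the expansion of $\sqrt{y_1}K_{i\tau}(|k|y_1)$ contains both $y_1^{1/2+i\tau}$ and $y_1^{1/2-i\tau}$ with nonzero coefficients. No nontrivial combination of these two powers lies in $L^2(dy_1/y_1^2)$ near $0$, whereas $\widehat U(k,\cdot)$ does. So $u_0=0$, and then $\widehat\chi(k)\,\Theta(-k\mathsf N)\cE^0=0$. As $\widehat\chi$ has isolated zeros, $\Theta(-k\mathsf N)\cE^0=0$ for almost every $k$.

Thus the spectral measure of $\cE^0$ for $\mathsf N$ is concentrated at $0$. In other words, $\cE^0$ is invariant under the horocycle flow. This flow is ergodic on each component of $\cY$, so $\cE^0=0$. This contradiction completes the proof.\qed

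\begin{thebibliography}{99}

\bibitem[Bernstein and Reznikov(2010)]{BR}
J. Bernstein and A. Reznikov. Subconvexity bounds for triple $L$-functions and representation theory. \emph{Ann. of Math.} 172:1679--1718, 2010.

\bibitem[Blomer and Brumley(2011)]{BB}
V. Blomer and F. Brumley. On the Ramanujan conjecture over number fields. \emph{Ann. of Math.} 174:581--605, 2011.

\bibitem[Borcherds(1998)]{Bo}
R. E. Borcherds. Automorphic forms with singularities on Grassmannians. \emph{Invent. Math.} 132:491--562, 1998.

\bibitem[Bruinier(2012)]{Br}
J. H. Bruinier. Regularized theta lifts for orthogonal groups over totally real fields. \emph{J. Reine Angew. Math.} 672:177--222, 2012.

\bibitem[Garcia(2016)]{Ga}
L. E. Garcia. Regularized theta lifts and (1,1)-currents on GSpin Shimura varieties. \emph{Algebra Number Theory} 10:597--644, 2016. Numbering and normalizations refer to arXiv:1409.7353.

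\bibitem[Guedes Bonthonneau et~al.(2026)]{GLW}
Y. Guedes Bonthonneau, T. Lefeuvre and T. Weich. The spectrum of Anosov representations. arXiv:2603.24519, 2026.

\bibitem[Howe and Tan(1993)]{HT}
R. Howe and E.-C. Tan. Homogeneous functions on light cones: the infinitesimal structure of some degenerate principal series representations. \emph{Bull. Amer. Math. Soc.} 28:1--74, 1993.

\bibitem[Kashiwara and Vergne(1978)]{KV}
M. Kashiwara and M. Vergne. On the Segal--Shale--Weil representations and harmonic polynomials. \emph{Invent. Math.} 44:1--47, 1978.

\bibitem[Knapp(1986)]{Kn}
A. W. Knapp. \emph{Representation theory of semisimple groups}. Princeton University Press, 1986.

\bibitem[Maurischat(2016)]{Ma}
K. Maurischat. Holomorphic projection for $Sp_2(\R)$ -- the case of weight $(4,4)$. arXiv:1602.08231, 2016.

\bibitem[Nelson and Venkatesh(2021)]{NV}
P. D. Nelson and A. Venkatesh. The orbit method and analysis of automorphic forms. \emph{Acta Math.} 226:1--209, 2021.

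\bibitem[Oda and Tsuzuki(2003)]{OT}
T. Oda and M. Tsuzuki. Automorphic Green functions associated with the secondary spherical functions. \emph{Publ. Res. Inst. Math. Sci.} 39:451--533, 2003.

\bibitem[Poulsen(1972)]{Po}
N. S. Poulsen. On $C^\infty$-vectors and intertwining bilinear forms for representations of Lie groups. \emph{J. Funct. Anal.} 9:87--120, 1972.

\bibitem[Ratner(1991)]{Ra}
M. Ratner. Raghunathan's topological conjecture and distributions of unipotent flows. \emph{Duke Math. J.} 63:235--280, 1991.

\bibitem[Selberg(1965)]{Se}
A. Selberg. On the estimation of Fourier coefficients of modular forms. \emph{Proc. Sympos. Pure Math.} 8:1--15, 1965.

\bibitem[Shah(1996)]{Sh}
N. A. Shah. Limit distributions of expanding translates of certain orbits on homogeneous spaces. \emph{Proc. Indian Acad. Sci. Math. Sci.} 106:105--125, 1996.

\end{thebibliography}
\end{document}
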